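\documentclass{amsart}
\usepackage[margin=1.5in]{geometry}
\usepackage{amssymb}
\usepackage{bm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{remark}{Remark}

\newcommand{\F}{\mathbb{F}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\demo}{\hfill$\blacktriangleleft$}
\DeclareMathOperator{\Gr}{\bm{Gr}}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\codim}{codim}
\DeclareMathOperator{\Supp}{supp}

\title{A Short Proof of the Discrete Factorisation Theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short, self-contained proof of Tang's factorisation theorem for multijoints of $k_j$-planes over an arbitrary field. Given a finitely supported $S:\F^n\to\R_{\geq0}$, we attach to each point $p$ of its support a single space of polynomials $L_p$. The factorising function is
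\[s(p,V)=(2\,|\Supp S|)^{-\dim V}\dim (L_p|_V).\]
The proof consists of two dimension counts and the minimisation of one explicit function. It uses no earlier result on joints and no passage to a limit. If we do take a limit, the same construction gives the optimal constant and a factorisation valid for all varieties at once.
\end{abstract}

\maketitle

\section{Introduction}

Let $\F$ be any field and let $k_1,\ldots,k_d$ be positive integers with sum $n$. Write $\Gr(k,\F^n)$ for the set of $k$-dimensional linear subspaces of $\F^n$, and $\Gr(\F^n)$ for the union of these sets over $1\leq k\leq n$. A \textbf{$k$-plane} is a set $\pi=p+V$ with $V\in\Gr(k,\F^n)$, and its \textbf{direction} is $e(\pi)=V$. For $V_j\in\Gr(k_j,\F^n)$, the \textbf{discrete wedge product} $V_1\wedge\cdots\wedge V_d$ equals $1$ if $\F^n=V_1\oplus\cdots\oplus V_d$, and equals $0$ if not. For $k_j$-planes $\pi_j$, put
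\[\delta(p,\pi_1,\ldots,\pi_d)=
\begin{cases} e(\pi_1)\wedge\cdots\wedge e(\pi_d)&\text{if }p\in\pi_1\cap\cdots\cap\pi_d,\\ 0&\text{otherwise.}\end{cases}\]
Given families $\Pi_j$ of $k_j$-planes, a point $p$ is a \textbf{multijoint} if $\delta(p,\pi_1,\ldots,\pi_d)=1$ for some choice of $\pi_j\in\Pi_j$. For weights $f_j:\Pi_j\to\R_{\geq0}$, let
\[T(p)=\sum_{\pi_1\in\Pi_1}\cdots\sum_{\pi_d\in\Pi_d}\delta(p,\pi_1,\ldots,\pi_d)f_1(\pi_1)\cdots f_d(\pi_d).\]
The \textbf{multijoint inequality} states that, for $d\geq2$,
\begin{equation}\label{eq:multijoint}
\|T^{1/d}\|_{d/(d-1)}\lesssim_n\prod_{j=1}^d\|f_j\|_1^{1/d}.
\end{equation}
It is due to Zhang, \cite{Zha20}, for lines, and to Tidor, Yu and Zhao, \cite{TYZ22}, in general.

\subsection{Multijoint Inequalities via Factorisation}

To prove \eqref{eq:multijoint}, one may test it against a finitely supported $S\geq0$ with $\|S\|_d=1$. Suppose that there is a function $s\geq 0$ with $\delta(p,\pi_1,\ldots,\pi_d)S(p)^d\leq C\prod_j s(p,e(\pi_j))$, such that $s(\cdot,e(\pi))$ has sum at most $1$ over each plane $\pi$. H\"older's inequality then gives
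\[\sum_pS(p)T(p)^{1/d}\leq C^{1/d}\sum_p\prod_{j=1}^d\Big(\sum_{\pi\in\Pi_j,\ \pi\ni p}s(p,e(\pi))f_j(\pi)\Big)^{1/d}\leq C^{1/d}\prod_{j=1}^d\|f_j\|_1^{1/d}.\]
Such a function $s$ is called a \textbf{factorisation}. Its Euclidean counterpart underlies the endpoint multilinear Kakeya theorem; see Guth, \cite{Gut10}, Bourgain and Guth, \cite{BG11}, and Carbery and Valdimarsson, \cite{CV13}. Tang, \cite{Tan22}, showed that discrete factorisations always exist. Our purpose is to give a simpler proof of this fact.

\subsection{Results}

The following is the main result of \cite{Tan22}, with an explicit constant. The functions $s_{k_j}$ of that paper are the restrictions of $s$ to $\F^n\times\Gr(k_j,\F^n)$.

\begin{theorem}[Discrete Factorisation Theorem]\label{thm:main}
Let $S:\F^n\to\R_{\geq0}$ be finitely supported, with $\|S\|_d=1$. There is a function $s:\F^n\times\Gr(\F^n)\to\R_{\geq0}$ such that, with $C=2^nn!$,
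\begin{equation}\label{eq:product}
(V_1\wedge\cdots\wedge V_d)\,S(p)^d\leq C\prod_{j=1}^ds(p,V_j)
\end{equation}
whenever $p\in\F^n$ and $V_j\in\Gr(k_j,\F^n)$, and
\begin{equation}\label{eq:sum}
\sum_{p\in\pi}s(p,e(\pi))\leq1
\end{equation}
for every plane $\pi\subseteq\F^n$.
\end{theorem}

The version for given families of planes, \cite[Theorem 2]{Tan22}, follows at once.

\begin{theorem}[Multijoint Factorisation Theorem]\label{thm:multi}
Let $J$ be any subset of $\F^n$, for instance the set of multijoints of $\Pi_1,\ldots,\Pi_d$, or $\F^n$ itself. Let $S:J\to\R_{\geq0}$ be finitely supported, with $\|S\|_d=1$. There is a function $s:J\times\Gr(\F^n)\to\R_{\geq0}$ such that
\[\delta(p,\pi_1,\ldots,\pi_d)S(p)^d\leq2^nn!\prod_{j=1}^ds(p,e(\pi_j))\]
for all $p\in J$ and all $k_j$-planes $\pi_j$, and $\sum_{p\in\pi\cap J}s(p,e(\pi))=1$ for every plane $\pi$ that meets $J$.
\end{theorem}

Planes that miss $J$ have to be excluded, since for them the sum is empty.

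Tang proves these theorems in the opposite order. He starts from the construction of \cite{TYZ22}, which selects vanishing conditions on each plane separately, according to a priority order determined by a ``handicap''. He imports from \cite{TYZ22} a vanishing lemma, together with the boundedness, monotonicity and Lipschitz continuity of the resulting counts. The handicap is then balanced over a connected configuration by a lexicographic perturbation argument. Finally the degree is sent to infinity, and the family of all planes is reduced to finite families. Chao and Yu, \cite[Section 3]{CY24}, have a more general statement for hypergraph joints, whose proof also imports the properties established in \cite{TYZ22}. For lines, Carbery and Tang, \cite{CT22}, derive a factorisation from Zhang's theorem by a minimax argument.

We keep the handicap but need none of these steps. There are two reasons for this. First, we impose vanishing conditions once, in the ambient space, and only afterwards restrict to planes. The handicap therefore depends on $S$ alone, and all planes are treated together. Secondly, the numbers that the handicap has to balance turn out to be the increments of a single function. A minimiser of that function is a good handicap.

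\subsection{Overview of the Article}

In Section \ref{sec:poly} we define the spaces $L_p$ and prove two inequalities that hold for every handicap. In Section \ref{sec:BG} we choose the handicap and deduce Theorems \ref{thm:main} and \ref{thm:multi}. Subsection \ref{sec:var} is a supplement on varieties and the optimal constant, and is not needed for these theorems.

Several ingredients are borrowed. Handicaps come from Yu and Zhao, \cite{YZ23}, and from \cite{TYZ22}. Our spaces $W_t$ correspond to the rounds of the priority order of \cite{TYZ22}. Lemma \ref{lem:product} takes the place of the vanishing lemma of that paper and rests on the same observation, namely that a derivative of order $r$ costs at most $r$ orders of vanishing at every point. Multiplication by a polynomial that separates points, which we use in Lemma \ref{lem:plane}, appears there in the proof of continuity. Spaces of lowest-order Taylor terms, and their behaviour under differentiation, were studied by de Boor and Ron, \cite{dBR90}. Prescribing masses by optimising a potential, as in Lemma \ref{lem:handicap}, is a familiar device for Minkowski-type problems; see, for example, \cite{AHA98, BFJ15}.

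\section*{Notation}

Norms are taken with respect to counting measure, and $A\lesssim_nB$ means $A\leq CB$ with $C$ depending only on $n$. We write $\F_\lambda[x]$ for the space of polynomials in $x=(x_1,\ldots,x_n)$ of degree at most $\lambda$, which has dimension $\binom{\lambda+n}{n}$. Polynomials are always formal. The restriction of a polynomial to a $k$-plane is the $k$-variate polynomial obtained by substituting an affine parametrisation of the plane. For a space of polynomials $L$ and a subspace $V$, we put $L|_V=\{F|_V:F\in L\}$.

\section{Polynomials, Handicaps and Leading Forms}\label{sec:poly}

\subsection{Taylor Expansions}

For a polynomial $f$, a point $q\in\F^n$ and $r\in\Z$, let $[f]_{q,r}$ be the homogeneous component of degree $r$ of the polynomial $z\mapsto f(q+z)$. It is zero if $r<0$. The \textbf{order} $\ord_qf$ is the least $r$ with $[f]_{q,r}\neq0$, and $\ord_q0=\infty$. If $f\neq0$, then $\ord_qf\leq\deg f$.

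The \textbf{Hasse derivatives} $D^bf$, for $b\in\Z_{\geq0}^n$, are defined by $f(x+y)=\sum_bD^bf(x)\,y^b$. Comparing the coefficients of $y^b$ in $f(q+z+y)=\sum_r[f]_{q,r}(z+y)$, and sorting by degree in $z$, gives
\begin{equation}\label{eq:hasse}
[D^bf]_{q,r-|b|}=D^b[f]_{q,r}.
\end{equation}
In particular, $\ord_qD^bf\geq\ord_qf-|b|$.

\subsection{Handicaps and Leading Forms}

Fix a finite non-empty set $X\subseteq\F^n$ and an integer $\lambda\geq1$. A \textbf{handicap} is a function $\alpha:X\to\Z_{\geq0}$. For integers $t\geq0$, let
\[W_t(\alpha)=\{f\in\F_\lambda[x]:\ \ord_qf\geq\alpha_q-t\ \text{ for all }q\in X\}.\]
For $p\in X$, define the space $L_p$ of \textbf{leading forms} at $p$ by
\[L_{p,t}=\{[f]_{p,\alpha_p-t}:f\in W_t(\alpha)\},\qquad L_p=\bigoplus_{t\geq0}L_{p,t}.\]
The sum is direct because $L_{p,t}$ consists of forms of degree $\alpha_p-t$, and it is finite because $L_{p,t}=0$ for $t>\alpha_p$. None of these spaces depends on a choice of linear coordinates on $\F^n$.

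\subsection{Two Dimension Counts}

The next two lemmas hold for every handicap. They will give \eqref{eq:product} and \eqref{eq:sum}, respectively.

\begin{lemma}[Transversal Subspaces]\label{lem:product}
If $p\in X$ and $\F^n=V_1\oplus\cdots\oplus V_d$, then
\[\dim L_p\leq\prod_{j=1}^d\dim(L_p|_{V_j}).\]
\end{lemma}

\begin{proof}
Choose linear coordinates $z=(z^{(1)},\ldots,z^{(d)})$ in which $V_j$ is the subspace where all blocks other than $z^{(j)}$ vanish. Put $M_j=L_p|_{V_j}\subseteq\F[z^{(j)}]$. By \eqref{eq:hasse}, $D^b$ maps $W_t(\alpha)$ into $W_{t+|b|}(\alpha)$, and hence maps $L_{p,t}$ into $L_{p,t+|b|}$. So $L_p$ is closed under Hasse derivatives.

Let $F\in L_p$ and fix $j$. Regard $F$ as a polynomial in the variables outside the $j$-th block, with coefficients in $\F[z^{(j)}]$. The coefficient of a monomial $z^b$ in those variables is $(D^bF)|_{V_j}$, which lies in $M_j$.

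Now extend a basis of each $M_j$ to a basis of $\F[z^{(j)}]$. The products of $d$ basis elements, one from each block, form a basis of $\F[z]$. We have just shown that, for each $j$, the expansion of $F$ involves only products whose $j$-th factor lies in $M_j$. Hence $L_p\subseteq M_1\otimes\cdots\otimes M_d$.
\end{proof}

\begin{lemma}[Points on a Plane]\label{lem:plane}
If $\pi$ is a $k$-plane with direction $V$, then
\[\sum_{p\in X\cap\pi}\dim(L_p|_V)\leq(\lambda+|X|)^k.\]
\end{lemma}

\begin{proof}
For each $p\in X$, take a product $g_p$ of $|X|-1$ affine functions with $g_p(p)=1$ and $g_p(q)=0$ for all other $q\in X$. For each $p\in X\cap\pi$ and $t\geq0$, choose polynomials $f_{p,t,i}\in W_t(\alpha)$ such that the forms $[f_{p,t,i}]_{p,\alpha_p-t}|_V$, as $i$ varies, are a basis of $L_{p,t}|_V$. The number of polynomials chosen is the sum to be estimated. Each product $g_pf_{p,t,i}$ has degree less than $\lambda+|X|$, and the $k$-variate polynomials of such degree form a space of dimension at most $(\lambda+|X|)^k$. It is therefore enough to show that the restrictions of these products to $\pi$ are linearly independent.

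Consider a combination
\[h=\sum_{q,u,i}c_{q,u,i}\,g_qf_{q,u,i}\]
whose coefficients are not all zero. Choose $(p,t)$, with $t$ as large as possible, such that $c_{p,t,i}\neq0$ for some $i$. Put $r=\alpha_p-t$. At the point $p$, a term with $u<t$ has order at least $\alpha_p-u>r$. A term with $u=t$ and $q\neq p$ also has order greater than $r$, because $g_q(p)=0$. The remaining terms have order at least $r$, and $g_p(p)=1$. Hence
\begin{equation}\label{eq:lead}
\ord_ph\geq r\qquad\text{and}\qquad[h]_{p,r}|_V=\sum_ic_{p,t,i}\,[f_{p,t,i}]_{p,r}|_V\neq0.
\end{equation}
This non-zero form is a homogeneous component of $h(p+z)|_V$. Since $\pi=p+V$, the restriction of $h$ to $\pi$ is non-zero.
\end{proof}

\section{The Discrete Factorisation Theorem}\label{sec:BG}

From now on $S$ is as in Theorem \ref{thm:main} and $X=\Supp S$, so that $\sum_{p\in X}S(p)^d=1$.

\subsection{A Minimiser Is a Good Handicap}

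\begin{lemma}[Choice of Handicap]\label{lem:handicap}
For every integer $\lambda\geq1$ there is a handicap for which
\[\dim L_p\geq\frac{\lambda^n}{n!}\,S(p)^d\qquad\text{for all }p\in X.\]
\end{lemma}

\begin{proof}
With codimensions taken in $\F_\lambda[x]$, define
\[E(\alpha)=\sum_{t\geq0}\codim W_t(\alpha)-\frac{\lambda^n}{n!}\sum_{p\in X}S(p)^d\alpha_p.\]
Let $m=\max_p\alpha_p$. The first sum is finite, as $W_t(\alpha)=\F_\lambda[x]$ for $t\geq m$. For $0\leq t<m-\lambda$ we have $W_t(\alpha)=0$, since a non-zero element of $\F_\lambda[x]$ has order at most $\lambda$ at every point. Therefore
\[E(\alpha)\geq\binom{\lambda+n}{n}(m-\lambda)-\frac{\lambda^n}{n!}\,m.\]
Because $\binom{\lambda+n}{n}>\lambda^n/n!$, the right-hand side tends to infinity with $m$. Only finitely many handicaps have a given value of $m$, so $E$ attains its minimum at some handicap $\alpha$.

Fix $p\in X$, and let $\alpha'$ be obtained from $\alpha$ by adding $1$ to $\alpha_p$. The linear map $f\mapsto[f]_{p,\alpha_p-t}$ on $W_t(\alpha)$ has image $L_{p,t}$ and kernel $W_t(\alpha')$. Thus $\codim W_t(\alpha')-\codim W_t(\alpha)=\dim L_{p,t}$. Summing over $t$, we obtain
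\[0\leq E(\alpha')-E(\alpha)=\dim L_p-\frac{\lambda^n}{n!}\,S(p)^d.\qedhere\]
\end{proof}

\subsection{Leading Forms Give a Factorisation}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Take $\lambda=|X|$ and the handicap given by Lemma \ref{lem:handicap}. For $V\in\Gr(k,\F^n)$, set
\[s(p,V)=\frac{\dim(L_p|_V)}{(2\lambda)^k}\quad\text{if }p\in X,\qquad s(p,V)=0\quad\text{if }p\notin X.\]
Then \eqref{eq:sum} is Lemma \ref{lem:plane}. The left-hand side of \eqref{eq:product} vanishes unless $p\in X$ and $\F^n=V_1\oplus\cdots\oplus V_d$. In that case, Lemmas \ref{lem:handicap} and \ref{lem:product} give
\[S(p)^d\leq\frac{n!}{\lambda^n}\dim L_p\leq\frac{n!}{\lambda^n}\prod_{j=1}^d\dim(L_p|_{V_j})=2^nn!\prod_{j=1}^ds(p,V_j).\qedhere\]
\end{proof}

\subsection{Discrete Factorisation to Multijoint Factorisation}

\begin{proof}[Proof of Theorem \ref{thm:multi}]
Extend $S$ by zero, apply Theorem \ref{thm:main}, and restrict $s$ to $J\times\Gr(\F^n)$. For each plane $\pi$ that meets $J$, pick a point $p\in\pi\cap J$ and increase $s(p,e(\pi))$ until the sum over $\pi\cap J$ equals $1$. A pair $(p,V)$ occurs only in the sum for the plane $p+V$, so these changes do not interfere with one another. Increasing $s$ preserves \eqref{eq:product}.
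\end{proof}

\subsection{Varieties and the Optimal Constant}\label{sec:var}

A \textbf{$k$-dimensional variety} $\gamma$ is given by a prime ideal $I\subset\F[x]$ such that $\F[x]/I$ has Krull dimension $k$; we take $k\geq1$. A zero $p\in\F^n$ of $I$ is a \textbf{regular point} if the tangent space
\[T_p\gamma=\{v\in\F^n:[h]_{p,1}(v)=0\text{ for all }h\in I\}\]
has dimension $k$. We write $\gamma_{\mathrm{reg}}$ for the set of regular points. We use two standard facts.
\begin{enumerate}
\item[(a)] The image of $\F_\mu[x]$ in $\F[x]/I$ has dimension $(\deg\gamma+o(1))\mu^k/k!$ as $\mu\to\infty$. This is the definition of degree by means of the Hilbert polynomial.
\item[(b)] If $p\in\gamma_{\mathrm{reg}}$, $h\in I$ and $\ord_ph\geq r$, then $[h]_{p,r}|_{T_p\gamma}=0$. Indeed, the local ring of $\gamma$ at $p$ is regular. If $\fm$ is its maximal ideal, then the natural map from polynomials on $T_p\gamma$ to $\bigoplus_i\fm^i/\fm^{i+1}$ is an isomorphism, \cite[Theorem 11.22]{AM69}. It sends $[h]_{p,r}|_{T_p\gamma}$ to the class of $h$ in $\fm^r/\fm^{r+1}$, which is zero.
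\end{enumerate}

\begin{theorem}[Factorisation for Varieties]\label{thm:var}
For $S$ as in Theorem \ref{thm:main}, there is a function $s:\F^n\times\Gr(\F^n)\to\R_{\geq0}$ that satisfies \eqref{eq:product} with $C=n!/(k_1!\cdots k_d!)$, and satisfies
\[\sum_{p\in\gamma_{\mathrm{reg}}}s(p,T_p\gamma)\leq\deg\gamma\]
for every variety $\gamma$. In particular, \eqref{eq:sum} holds.
\end{theorem}

\begin{proof}
For each $\lambda$, take the handicap given by Lemma \ref{lem:handicap}. For $V\in\Gr(k,\F^n)$, put $s_\lambda(p,V)=k!\,\lambda^{-k}\dim(L_p|_V)$ if $p\in X$, and $s_\lambda(p,V)=0$ otherwise. By Lemmas \ref{lem:handicap} and \ref{lem:product}, each $s_\lambda$ satisfies \eqref{eq:product} with the stated constant. By Lemma \ref{lem:plane}, $s_\lambda(p,V)\leq k!\,(1+|X|)^k$.

Let $\gamma$ be a $k$-dimensional variety. Repeat the proof of Lemma \ref{lem:plane} for the points $p\in X\cap\gamma_{\mathrm{reg}}$, using $T_p\gamma$ in place of $V$ at the point $p$. By \eqref{eq:lead} and (b), the combination $h$ does not lie in $I$. The products $g_pf_{p,t,i}$ are therefore linearly independent modulo $I$, and (a), with $\mu=\lambda+|X|$, gives
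\[\sum_{p\in X\cap\gamma_{\mathrm{reg}}}s_\lambda(p,T_p\gamma)\leq\deg\gamma+o(1)\qquad(\lambda\to\infty).\]
Let $s$ be the pointwise limit of $s_\lambda$ along a fixed non-principal ultrafilter on $\N$. Each required inequality involves only finitely many values of $s$, and so holds in the limit.
\end{proof}

Setting $s(p,\gamma)=s(p,T_p\gamma)$ at regular points and zero elsewhere, and increasing values as in the proof of Theorem \ref{thm:multi}, gives \cite[Theorem 3]{Tan22}, which is stated there without a full proof. As before, equality is asserted only for varieties that meet $J$.

\begin{remark}
For planes, the constant in Theorem \ref{thm:var} agrees with the one in \cite{CY24}. Over an infinite field it cannot be lowered, as the standard example shows; compare \cite{CY23}. Take $M$ hyperplanes in general position, and let $S^d$ be the uniform probability measure on their $\binom Mn$ vertices. Choose a vertex $p$ uniformly at random, and split the $n$ hyperplanes through $p$ uniformly at random into groups of sizes $k_1,\ldots,k_d$. Let $\pi_j$ be the intersection of those outside the $j$-th group, so that $\delta(p,\pi_1,\ldots,\pi_d)=1$. Given $\pi_j$, the point $p$ is uniform among $\binom{M-n+k_j}{k_j}$ vertices. By \eqref{eq:sum}, the mean of $s(p,e(\pi_j))$ is at most $\binom{M-n+k_j}{k_j}^{-1}$. Taking $d$-th roots in \eqref{eq:product}, averaging and applying H\"older's inequality, we find
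\[C\geq\binom Mn^{-1}\prod_{j=1}^d\binom{M-n+k_j}{k_j},\]
and the right-hand side tends to $n!/(k_1!\cdots k_d!)$ as $M\to\infty$.\demo
\end{remark}

\end{document}
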